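# The BCS Gap Ratio Is a Sharp Lower Bound in Eliashberg Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratio of the zero-temperature superconducting gap to the critical temperature is studied for the isotropic Eliashberg equations with an arbitrary phonon spectrum and no Coulomb pseudopotential. Numerical solutions have long indicated that this ratio never falls below the Bardeen–Cooper–Schrieffer (BCS) value $2\pi e^{-\gamma}\simeq 3.53$. We prove this for the Matsubara gap $\Delta_\star$, the maximum of the gap function on the imaginary frequency axis: $2\Delta_\star/T_c>2\pi e^{-\gamma}$ for every spectrum and every coupling strength. The constant cannot be improved. The proof compares the zero-temperature and critical problems in imaginary time, where the BCS constant appears as the value at which two pair propagators agree at short times. Since the comparison is linear in the phonon spectrum, it can be carried out one mode at a time.

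## I. Introduction

BCS theory [1] predicts that the zero-temperature gap $\Delta$ and the critical temperature $T_c$ satisfy $2\Delta/T_c=2\pi e^{-\gamma}$ for all materials. Superconductors such as lead and mercury depart markedly from this value, and explaining the departure was an early success of Eliashberg theory [2]–[4]. In that theory the ratio depends on the whole electron–phonon spectral function, through the solutions of a nonlinear integral equation and of an infinite linear system.

The standard account holds that the BCS value is a floor. It rests on numerical solutions and on approximate expansions, such as the formula of Mitrović, Zarate and Carbotte [5]. The floor is approached at weak coupling [6], while much larger ratios are found at strong coupling [7], [8]. The dependence of the Matsubara gap ratio on the shape of the spectrum was recently examined numerically in [9].

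Rigorous work has addressed other questions. For the non-retarded BCS equation, universality of the ratio in the weak-coupling limit was proved in [10]. For the Eliashberg equations, Kiessling, Altshuler and Yuzbashyan [11], [12] obtained a variational principle and bounds for $T_c$. Rens then obtained sharp bounds on $T_c$ [13], as well as existence, uniqueness and continuity of the superconducting state [14]. We know of no proof that the BCS ratio is a lower bound at finite coupling, even for a single phonon mode.

We prove this bound for the Matsubara gap and for all spectra. Two features make it delicate. High-frequency phonons leave a margin that vanishes like $(T_c/\Omega)^2$, up to a logarithm, so sums over Matsubara frequencies cannot simply be approximated by integrals. Low-frequency phonons produce arbitrarily large terms, which must cancel as they do for static impurities [15]. Both kinds may be present in the same spectrum.

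Section II introduces the equations and Section III states the main result. Section IV shows that the constant is optimal, and Section V concludes. All proofs are in the appendices.

*Notations:* We set $\hbar=k_B=1$. Euler's constant is $\gamma$, the digamma function is $\psi$, and $K_0$ is the modified Bessel function. We write $x_+=\max(x,0)$ and $\mathbf 1$ for indicator functions. Integrals without limits run over $(0,\infty)$ and sums without limits over $n\ge0$.

## II. Model and Motivation

The material is described by the measure $\Lambda(d\Omega)=2\alpha^2F(\Omega)\,d\Omega/\Omega$, whose total mass is the coupling constant.

**Assumption 1.** $\Lambda$ is a nonzero positive measure on $(0,\infty)$ with $\int(1+\Omega)\,\Lambda(d\Omega)<\infty$.

Define
$$\lambda_\Omega(\nu)=\frac{\Omega^2}{\Omega^2+\nu^2},\qquad K_\Omega^\pm(\omega,\omega')=\frac{\lambda_\Omega(\omega-\omega')\pm\lambda_\Omega(\omega+\omega')}{2}.$$
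Both kernels are positive for $\omega,\omega'>0$. Throughout, dropping a subscript $\Omega$ means integrating against $\Lambda$. For example, $\lambda(\nu)=\int\lambda_\Omega(\nu)\Lambda(d\Omega)$.

For a function $\Delta\ge0$ of the imaginary frequency $\omega>0$, let
$$E=\sqrt{\omega^2+\Delta^2},\quad \mu=\frac1E,\quad s=\frac\Delta E,\quad c=\frac\omega E,$$
$$\Phi_\Omega(\omega)=\int K_\Omega^+(\omega,\omega')s(\omega')\,d\omega',\qquad \Sigma_\Omega(\omega)=\int K_\Omega^-(\omega,\omega')c(\omega')\,d\omega'.$$
The zero-temperature Eliashberg equation is
$$\Delta(\omega)=\frac{\omega\,\Phi(\omega)}{\omega+\Sigma(\omega)}.\tag{1}$$
It has exactly one positive solution (Lemma 1). We call $\Delta_\star=\sup_{\omega>0}\Delta(\omega)$ the *Matsubara gap*.

At temperature $T$, let $\omega_n=(2n+1)\pi T$. The equation linearized about the normal state is
$$(\omega_n+\Sigma_n)\,d_n=2\pi T\sum_m K^+(\omega_n,\omega_m)\,d_m,\tag{2}$$
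where $\Sigma_n=2\pi T\sum_mK^-(\omega_n,\omega_m)=\pi T\sum_{|k|\le n}\lambda(2\pi Tk)$. Here $x_n=\omega_nd_n$ is the gap function. The critical temperature $T_c$ is the largest $T$ at which (2) has a positive solution with $(x_n)$ bounded. It exists by Lemma 2.

The two equations are associated with the quadratic forms
$$Q_0(\phi)=\int\Big(E+\frac\Sigma c\Big)\phi^2-\iint K^+(\omega,\omega')\phi(\omega)\phi(\omega'),$$
$$Q_T(d)=2\pi T\sum_n(\omega_n+\Sigma_n)d_n^2-(2\pi T)^2\sum_{n,m}K^+(\omega_n,\omega_m)d_nd_m.$$
The form $Q_0$ is built from the solution of (1) and is nonnegative. The form $Q_{T_c}$ vanishes on the solution of (2). Our aim is to show that these two facts are incompatible when the gap is too small.

## III. Main Result

**Theorem 1 (Gap Ratio).** *Under Assumption 1,*
$$\frac{2\Delta_\star}{T_c}>2\pi e^{-\gamma}=3.5277\ldots$$

**Remark 1 (Origin of the constant).** Take units with $\pi T=1$. The BCS pair propagator with gap $D$ is $K_0(D\tau)$ at zero temperature, and the normal-state pair propagator is $\log\cot(\tau/2)$. Their difference tends to zero as $\tau\to0$ exactly when $D=e^{-\gamma}$. It is then positive for $0<\tau\le\pi/2$. Retarded interactions probe this positive difference. The proof shows that the resulting gain exceeds the cost of the frequency dependence of the gap function.

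**Remark 2 (Definition of the gap).** In published numerical solutions, $\Delta(\omega)$ is largest at $\omega=0$, and the real-axis gap edge is at least $\Delta(0)$ [3], [4], [8]. Whenever these properties hold, Theorem 1 also bounds $\Delta(0)$ and the gap edge. We do not prove them here.

## IV. Weak Coupling Scenario

The inequality is saturated by a single phonon mode with vanishing coupling. This limit was derived by an expansion in [6]. Appendix C gives a short proof for the Matsubara gap.

**Proposition 1 (Weak Coupling).** *Let $\Lambda$ be a point mass of weight $g$ at $\Omega=1$. Then $2\Delta_\star/T_c\to2\pi e^{-\gamma}$ as $g\to0$.*

**Corollary 1 (Optimality).** *The infimum of $2\Delta_\star/T_c$ over all spectra satisfying Assumption 1 equals $2\pi e^{-\gamma}$ and is not attained.*

## V. Discussion and Concluding Remarks

Theorem 1 bounds the transition temperature by a ground-state quantity, $T_c<0.567\,\Delta_\star$, with no hypothesis on the shape of the spectrum. Matsubara gap ratios at or below the BCS value therefore cannot be obtained by tuning $\alpha^2F$. They require an ingredient absent from (1)–(2), such as anisotropy, several bands or Coulomb repulsion.

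Three questions remain. The first is to prove the properties in Remark 2. The second is to include a Coulomb pseudopotential, which destroys the positivity of $K^+$ used here. The third is to find the supremum of the ratio, which is expected to be its infinite-coupling limit [7].

## Appendix A. Proof of Theorem 1

We construct a trial function from the solution of (2), bound $Q_0$ on it, and show that the bound is negative. The auxiliary Lemmas 1–5 are proved in Appendix B.

Rescale energies so that $\pi T_c=1$, and hence $\omega_n=2n+1$. Write $T=T_c$ and set
$$a=\pi/2,\qquad D=e^{-\gamma},\qquad E_D=\sqrt{\omega^2+D^2},\qquad\mu_D=1/E_D.$$
Suppose, for a contradiction, that $\Delta_\star\le D$. Then $\mu_D\le\mu\le1/\omega$, and
$$\xi=\int(\mu-\mu_D)\,d\omega\in[0,\infty).$$

### A. The trial function

For functions in $L^2$ and sequences in $\ell^2$, define
$$\check\phi(\tau)=\int\phi(\omega)\cos\omega\tau\,d\omega,\qquad\check d(\tau)=2\sum d_n\cos\omega_n\tau.$$
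Let $\ell=\check\mu$. The transform of $(1/\omega_n)$ is $\ell_T(\tau)=\log\cot(\tau/2)$. We also write $\ell_N(\tau)=\log(2/\tau)$.

With $n_\Omega=(e^{\pi\Omega}-1)^{-1}$, introduce
$$v_\Omega=\Omega e^{-\Omega\tau},\qquad w_\Omega=2\Omega n_\Omega(\cosh\Omega\tau-1),\qquad\tilde v_\Omega=\Omega\,\frac{\cosh\Omega(a-\tau)-1}{\sinh\Omega a}.$$
The last two functions are used on $[0,a]$ only.

Since $K^+(\omega,\omega')=\int v\cos\omega\tau\cos\omega'\tau\,d\tau$, we have
$$Q_0(\phi)=\int E\phi^2+I_0(\phi),\qquad I_0(\phi)=\int\frac\Sigma c\phi^2-\int v\,\check\phi^2.$$
For the discrete problem, the function
$$v_\Omega+w_\Omega+2\Omega n_\Omega=\Omega\,\frac{\cosh\Omega(a-\tau)}{\sinh\Omega a}\tag{3}$$
has integral $\lambda_\Omega(2k)$ against $\cos2k\tau$ on $[0,a]$. It differs from $\tilde v_\Omega$ by a constant. That constant affects only the coefficient $k=0$, which cancels from (2) and from $Q_T$. Hence $Q_T(d)=2\sum\omega_nd_n^2+I_T(d)$, where
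$$I_T(d)=2\sum\tilde\Sigma_nd_n^2-\int_0^a\tilde v\,\check d^{\,2},\qquad\tilde\Sigma_n=\int_0^a\tilde v\,\frac{\sin\omega_n\tau}{\sin\tau}\,d\tau.$$
Both $I_0$ and $I_T$ are bounded forms. Moreover $\tilde v(a)=0$, and $|v'|=|\tilde v'|+w'$ on $(0,a)$.

From now on, $d$ is the solution of (2) with $d_0=1$, and $f=\check d$. Equation (2) becomes
$$(\omega_n+\tilde\Sigma_n)d_n=\int_0^a\tilde vf\cos\omega_n\tau\,d\tau.\tag{4}$$
By Lemma 2, $u_n=1-x_n$ increases from $0$ to $1$. Put
$$\epsilon=(f-\ell_T)\mathbf 1_{(0,a)},\qquad\hat\epsilon(\omega)=\frac2\pi\int_0^a\epsilon\cos\omega\tau\,d\tau,\qquad\epsilon_n=\hat\epsilon(\omega_n)=-\frac{u_n}{\omega_n}.$$
The trial function is
$$\phi=\mu+\hat\epsilon,\qquad\text{to be compared with}\qquad d_n=1/\omega_n+\epsilon_n.$$

We shall need the constants
$$Z=1+\int_0^a\tilde v=\int_0^a\tilde vf\cos\tau,\qquad B=\int_0^a\tilde vf\sin^2\tau,\qquad U=\sum\frac{u_n^2}{\omega_n^3},\qquad W=w(a)>0.$$
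The two expressions for $Z$ agree by (4) with $n=0$. Let $L,L_T,F,\mathcal E$ be the primitives of $\ell,\ell_T,f,\epsilon$ that vanish at $0$, and set
$$h=\ell\,(L+2\mathcal E)\ \text{ on }(0,\infty),\qquad P=L_T+2\mathcal E=2F-L_T\ \text{ on }(0,a].$$

### B. Comparison of the two forms

*Kinetic terms.* We claim that
$$\int E\phi^2\le2\sum\omega_nd_n^2+\xi+D^2U.\tag{5}$$
Let
$$j(V)=\int_0^V(\mu+2\hat\epsilon)-2\sum_{\omega_n\le V}(1/\omega_n+2\epsilon_n).$$
For integer $N\to\infty$, both $\int_0^{2N}\mu_D$ and $\sum_{n<N}2/\omega_n$ equal $\log(4N)+\gamma+o(1)$. Also, by the Riemann–Lebesgue lemma,
$$\int_0^{2N}\hat\epsilon-2\sum_{n<N}\epsilon_n=\frac2\pi\int_0^a\epsilon\,\Big(\frac1\tau-\frac1{\sin\tau}\Big)\sin2N\tau\,d\tau\to0.$$
Since $\mu$ and $\hat\epsilon$ vanish at infinity, $j$ is bounded and $j(V)\to\xi$.

Now take the cutoff $\chi_R=\frac2\pi\arctan(R/E_D)$, which increases to $1$ as $R\to\infty$. Lemma 3 applies to
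$$\chi_RE_D=\frac2\pi\int_0^R\Big(1-\frac{t^2}{\omega^2+D^2+t^2}\Big)dt.$$
Expand the squares, and use $E\le E_D$ and $E_D-\omega\le D^2/(2\omega)$. This gives
$$\int\chi_RE\phi^2-2\sum\chi_R(\omega_n)\omega_nd_n^2\le\int j(V)\,|\chi_R'(V)|\,dV+D^2U.$$
Letting $R\to\infty$ proves (5).

*Terms involving the propagators.* By Lemma 1, $\Sigma(\omega)=-\int v\ell'\sin\omega\tau\,d\tau$. An integration by parts yields
$$\frac{\Sigma(\omega)}\omega-\int v\ell\cos\omega\tau\,d\tau=-\int|v'(r)|\,\ell(r)\frac{\sin\omega r}\omega\,dr.$$
Thus the bilinear form of $I_0$ satisfies $I_0(\mu,\varphi)=-\int|v'(r)|\,\ell(r)\int_0^r\check\varphi\;dr$ for $\varphi\in L^2$. The same computation applies to $I_T$, because $-\ell_T'=1/\sin\tau$. Therefore
$$I_0(\phi)=-\int|v'|\,h+I_0(\hat\epsilon),\qquad I_T(d)=-\int_0^a|\tilde v'|\,\ell_TP+I_T\big((\epsilon_n)\big).\tag{6}$$

*Remainders.* We bound $I_0(\hat\epsilon)-I_T((\epsilon_n))$ mode by mode. Let
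$$\Sigma^N_\Omega(\omega)=\int K^-_\Omega(\omega,\omega')\,d\omega'=\Omega\arctan(\omega/\Omega).$$
By Lemma 1 and $\omega/E_D\le c\le1$, we have $\Sigma_\Omega/c\le m_\Omega$, where
$$m_\Omega=\frac{\pi\Omega}2\quad(\Omega<D),\qquad m_\Omega=\frac{E_D}{\omega}\,\Sigma_\Omega^N\quad(\Omega\ge D).$$
Lemma 3 applies to $m_\Omega$ in both cases. Furthermore,
$$m_\Omega-\Sigma^N_\Omega\le\frac{\beta_\Omega}{2\omega},\qquad\beta_\Omega=2\Omega^2\ \ (\Omega<D),\qquad\beta_\Omega=D^2\ \ (\Omega\ge D).$$

On the discrete side, we use the following consequence of Binet's formula [17]:
$$\psi\big(z+\tfrac12\big)=\log z+2\int\frac{t\,dt}{(t^2+z^2)(e^{2\pi t}+1)},\qquad\operatorname{Re}z>0.$$
Its imaginary part at $z=(\omega_n+i\Omega)/2$ gives $2\sum_{k>n}\lambda_\Omega(2k)\le\Omega\arctan(\Omega/\omega_n)$. Since $\sum_{k\in\mathbb Z}\lambda_\Omega(2k)=\frac{\pi\Omega}2(1+2n_\Omega)$, it follows that
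$$\sum_{|k|\le n}\lambda_\Omega(2k)\ge\Sigma_\Omega^N(\omega_n)+\pi\Omega n_\Omega.$$
Write $I_T$ with the function (3) in place of $\tilde v_\Omega$, and note that $\int\epsilon^2=\pi\sum\epsilon_n^2$. The terms proportional to $\Omega n_\Omega$ cancel, leaving
$$I_0(\hat\epsilon)-I_T\big((\epsilon_n)\big)\le\int\Big(\beta_\Omega U+\int_0^aw_\Omega\epsilon^2\Big)\Lambda(d\Omega).\tag{7}$$

With $y=e^{-\Omega a}$, direct computation gives
$$w_\Omega(a)=\frac{\Omega y(1-y)}{1+y},\qquad1-\int_0^a\tilde v_\Omega=\frac{\pi\,w_\Omega(a)}{(1-y)^2}.$$
For $\Omega\ge D$, we have $\pi D^2/(1-y)^2<2.9$. For $\Omega<D$, the ratio $2\Omega^2/w_\Omega(a)=2\Omega e^{\Omega a}\coth(\Omega a/2)$ is increasing, and its value at $D$ is below $6.6$. In both cases,
$$\beta_\Omega\le D^2\int_0^a\tilde v_\Omega+6.6\,w_\Omega(a).$$
The power series of $\cosh$ also gives
$$w_\Omega(\tau)\le(\tau/a)^2\,w_\Omega(a)\le w_\Omega(a)\sin^2\tau.\tag{8}$$
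By Lemma 4, the right side of (7) is at most
$$D^2(Z-1)U+(6.6\times0.052+0.106)W\le D^2(Z-1)U+0.45\,W.$$

For $r>a$, we have $L(r)+2\mathcal E(a)\ge P(a)>0$ by Lemmas 1, 4 and 5, so $h(r)\ge0$. Combine (5)–(7) with $Q_T(d)=0$ and $ZU\le B/4$:
$$Q_0(\phi)\le\xi+\frac{D^2}4B+0.45\,W-\int_0^aw'h-\int_0^a|\tilde v'|\,(h-\ell_TP).\tag{9}$$

### C. Sign of the bound

*The first integral in (9).* On $[1/3,a]$, Lemmas 4 and 5 give $h\ge\ell P\ge0.95\times0.59>0.56$. For $r<1/3$, monotonicity of $\ell$ and the Cauchy–Schwarz inequality give
$$h\ge r\ell^2+2\ell\mathcal E\ge-\mathcal E^2/r\ge-\int\epsilon^2\ge-0.74.$$
By (8), $w(1/3)\le0.046\,W$. Hence
$$\int_0^aw'h\ge(0.56-1.30\times0.046)\,W\ge0.5\,W.\tag{10}$$

*The second integral in (9).* By Lemma 5, $\ell=\ell_T+\xi+\delta$ with $\delta(r)\ge r^2/12$, and $\ell\ge\ell_N$. Thus
$$h-\ell_TP=(\xi+\delta)P+\ell\,(L-L_T)\ge\xi\,(P+r\ell_N)+\delta P+\frac{r^3\ell_N}{36}.$$
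Since $\ell_T\le\ell_N$, we have $L_T\le r+r\ell_N$, that is,
$$2F\le P+r+r\ell_N.\tag{11}$$
Also $\int_0^a|\tilde v'|F=\int_0^a\tilde vf\ge Z$ and $\int_0^a|\tilde v'|\,r=Z-1$. By (11), the term containing $\xi$ contributes at least $\xi(Z+1)$.

For the other terms, let $\bar P=\max(P,r/2)$. Then $3\bar P\ge P+r$, so (11) implies
$$\delta\bar P+\frac{r^3\ell_N}{36}\ge\frac{r^2}{18}F.$$
Because $f$ is nonincreasing, Chebyshev's integral inequality gives $\int_0^rf\sin^2\tau\le r^2F(r)/3$. Therefore $\int_0^a|\tilde v'|\,r^2F/18\ge B/6$.

It remains to account for $\bar P-P$. By Lemmas 4 and 5,
$$\delta\,(\bar P-P)\le\frac{B}{10Z}\,r\,\mathbf 1_{r<1/5}.$$
For $r<1/5$, Lemma 4 gives $\int_0^rf\cos\tau\ge F(r)\cos r\ge1.9\,r$. The second expression for $Z$ then yields $\int_0^{1/5}|\tilde v'|\,r\le Z/1.9$, so the loss is at most $B/19$. Altogether,
$$\int_0^a|\tilde v'|\,(h-\ell_TP)\ge\xi(Z+1)+\Big(\frac16-\frac1{19}\Big)B.\tag{12}$$

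Since $D^2/4<0.079$ and $\frac16-\frac1{19}>0.114$, inserting (10) and (12) into (9) gives
$$Q_0(\phi)\le-\xi Z-0.035\,B-0.05\,W<0.$$
This contradicts Lemma 1. Hence $\Delta_\star>e^{-\gamma}\pi T_c$. ∎

## Appendix B. Auxiliary Results

Lemmas 1 and 2 use standard tools, and their existence and uniqueness statements overlap with [11]–[14]. The uniqueness argument in Lemma 1 is that of Brezis and Oswald [16]. Lemmas 4 and 5 use the notation and hypotheses of Appendix A.

**Lemma 1.** *Equation (1) has a unique positive solution, which is bounded and is bounded below near $0$. The function $\ell=\check\mu$ is positive and decreasing, and*
$$\Sigma_\Omega\le\frac{\pi\Omega}2\,c,\qquad\Sigma(\omega)=-\int v\ell'\sin\omega\tau\,d\tau.$$
*Moreover, $Q_0(\phi)\ge0$ whenever $\int E\phi^2<\infty$.*

*Proof.* The right side of (1) is an order-preserving function of $\Delta$ and is bounded by $M=\int\lambda(\nu)d\nu$. Also $\Sigma\le\lambda(0)\omega$. For small $\eta>0$, the function $\eta\mathbf 1_{(0,1)}$ is a subsolution, since it gives $\Phi\ge\lambda(2)\,\eta\operatorname{arsinh}(1/\eta)$ on $(0,1)$. The iterates of the constant $M$ therefore decrease to a maximal solution, which is positive and at least $\eta$ on $(0,1)$.

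Call $\Delta$ *causal* if $c+is$ extends to a holomorphic function $G$ on $\operatorname{Re}z>0$ with $\operatorname{Re}G\ge0$. Constants are causal. For causal $\Delta$, the Herglotz representation reads
$$G(z)=i\beta+\int_{\mathbb R}\Big(\frac1{z-iy}-\frac{iy}{1+y^2}\Big)\rho(dy),$$
with $\beta$ real and $\rho\ge0$. Indeed, $c\le1$ excludes a linear term and gives $\rho([-R,R])\le2R$.

At negative $\omega$, this formula extends $c$ oddly and $s$ evenly. The convolution of that extension with $\lambda_\Omega/2$ is $\Sigma_\Omega+i\Phi_\Omega$. The convolution replaces $(\omega-iy)^{-1}$ by $(\omega-iy-i\Omega\operatorname{sgn}y)^{-1}$ and multiplies the whole expression by $\pi\Omega/2$. The bound on $\rho$ justifies exchanging the integrals.

Hence $\sigma=\omega+\Sigma+i\Phi$ extends holomorphically with positive real part. The next iterate corresponds to $\big(\sigma(z)/\overline{\sigma(\bar z)}\big)^{1/2}$ and is causal. By Montel's theorem, so is the limit. Folding $\rho$ onto $(0,\infty)$, we obtain
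$$c=\int\frac{\omega\,\rho(dy)}{\omega^2+y^2},\qquad\Sigma_\Omega=\frac{\pi\Omega}2\int\frac{\omega\,\rho(dy)}{\omega^2+(y+\Omega)^2},\qquad\ell(\tau)=\frac\pi2\int\frac{e^{-y\tau}}y\,\rho(dy).$$
These formulas give the stated properties of $\ell$ and $\Sigma$.

Equation (1) is equivalent to $E+\Sigma/c=\Phi/s$. Integrate the inequality
$$2\phi(\omega)\phi(\omega')\le\phi(\omega)^2\frac{s(\omega')}{s(\omega)}+\phi(\omega')^2\frac{s(\omega)}{s(\omega')}\tag{13}$$
against $K^+$. This gives $Q_0\ge0$.

Finally, let bars denote the maximal solution, and take any other positive solution. Set $q=\bar s^2-s^2=c^2-\bar c^2\ge0$. Symmetrizing in $(\omega,\omega')$ and using inequalities of the form (13), we get
$$\int q\,\Big(\frac{\bar\Phi}{\bar s}-\frac\Phi s\Big)\le0\le\int q\,\Big(\frac{\bar\Sigma}{\bar c}-\frac\Sigma c\Big).$$
The integrals converge absolutely, since $\Sigma/c$ and $\bar\Sigma/\bar c$ are bounded and $\int\bar E\bar s^2\le\int\bar\Phi\bar s<\infty$. Hence $\int q(\bar E-E)\le0$, and the two solutions coincide. ∎

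**Lemma 2.** *The temperature $T_c$ exists, and $T<T_c$ whenever $Q_T$ takes a negative value. At $T_c$, the sequence $(x_n)$ is nonincreasing and square summable.*

*Proof.* In this proof, normalize $d_n=x_n/(2n+1)$ and extend it by $d_{-n-1}=d_n$. Then (2) reads $x=\mathcal Mx$, where
$$(\mathcal Mx)_n=\sum_{k\in\mathbb Z}\lambda(2\pi Tk)\big(d_{n+k}-\mathbf 1_{|k|\le n}d_n\big).$$
The term $k=0$ vanishes. The map $d\mapsto\mathcal Mx$ is symmetric on $\ell^2$, depends continuously on $T$, and has norm $O(1/T)$. Thus $\mathcal M$ is compact and self-adjoint for the norm $\|x\|^2=\sum x_n^2/(2n+1)$. Every bounded solution is square summable, as is every fixed point of finite norm.

For large $C$, the operator $\mathcal M+C$ has positive entries. By the Perron–Frobenius theorem, the top eigenvalue $\kappa(T)$ of $\mathcal M$ is simple and is the only one with a positive eigenvector. So (2) has a bounded positive solution exactly when $\kappa(T)=1$. Also, $Q_T$ takes a negative value exactly when $\kappa(T)>1$.

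The function $\kappa$ is continuous and tends to $0$ as $T\to\infty$. For $x_n=\mathbf 1_{\omega_n<1}$,
$$\langle x,\mathcal Mx\rangle\ge2\lambda(2)\|x\|^4-\lambda(0)\|x\|^2,$$
so $\kappa(T)\to\infty$ as $T\to0$. This proves the first two claims.

For monotonicity, by power iteration it suffices that $\mathcal M+C$ preserve nonnegative nonincreasing sequences. By linearity, take $x_n=\mathbf 1_{n<N}$ and replace $\lambda(2\pi Tk)$ by $\mathbf 1_{|k|\le J}$. The step from $N-1$ to $N$ is handled by taking $C$ large. For $n\ge N$, or for $n\le N-2$ and $J>n$,
$$(\mathcal Mx)_n-(\mathcal Mx)_{n+1}=d_{n-J}-d_{n+J+1}\ge0.$$
For $J\le n\le N-2$, the difference is
$$d_{n-J}-d_{n+J+1}-(2J+1)(d_n-d_{n+1})\ge\frac{2(2J+1)}{(2n+2)^2-(2J+1)^2}-\frac{2(2J+1)}{(2n+2)^2-1}\ge0.\quad∎$$

**Lemma 3.** *Let $\epsilon\in L^2(0,a)$, with $\hat\epsilon$ and $\epsilon_n=\hat\epsilon(2n+1)$ defined as in Appendix A. If $m(\omega)=m_\infty-\int(\omega^2+t^2)^{-1}\nu(dt)$ is bounded and $\nu\ge0$, then*
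$$\int m\,\hat\epsilon^2\le2\sum m(2n+1)\,\epsilon_n^2.$$
*The function $m_\Omega$ has this form for $\Omega\ge D$.*

*Proof.* For constant $m$, equality holds by Parseval's identity. Next,
$$\frac\pi2\int\frac{\hat\epsilon^2}{\omega^2+t^2}=\sup_{p\in H^1(0,\infty)}\int\big(2\epsilon p-p'^2-t^2p^2\big).$$
Restricting to functions $p$ that vanish on $[a,\infty)$ gives $\pi\sum\epsilon_n^2/((2n+1)^2+t^2)$. This proves the inequality.

As a function of $\zeta=\omega^2$,
$$m_\Omega=\sqrt{\zeta+D^2}\int_\Omega^\infty\frac{\Omega\,dt}{\zeta+t^2}.$$
For $\Omega\ge D$, this is holomorphic off $(-\infty,-D^2]$, has at most a logarithmic singularity, and tends to $\pi\Omega/2$ at infinity. Cauchy's formula around the cut gives
$$m_\Omega(\omega)=\frac{\pi\Omega}2-\frac\Omega\pi\int_D^\infty\frac{\sqrt{t^2-D^2}}{\omega^2+t^2}\,\log\Big|\frac{t+\Omega}{t-\Omega}\Big|\,dt.\quad∎$$

**Lemma 4.** *The following hold.*

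1. *$f$ is nonnegative and nonincreasing on $(0,a]$, and $F(r)\ge2\sin^2r/r$ there.*
2. *$\int\epsilon^2\le0.74$ and $\int\epsilon^2\sin^2\tau\le0.106$.*
3. *$U\le0.052$ and $ZU\le B/4$.*
4. *$P\ge0.95\,r$ on $[1/3,a]$, and $P\ge\frac r2-\frac{6B}{5Z}\mathbf 1_{r<1/5}$ on $(0,a]$.*

*Proof.* 1) By Lemma 2, $(x_n)$ is a convex combination of the sequences $\mathbf 1_{n<N}$, $N\ge1$. The corresponding functions $2\sum_{n<N}\cos(\omega_n\tau)/\omega_n$ vanish at $a$ and have derivative $-2\sin^2N\tau/\sin\tau$. So $f(a)=0$ and $f$ is nonincreasing on $(0,\pi)$. Consequently, for $r\le a$,
$$F(r)\ge\int_0^{2r}\Big(1-\frac\tau{2r}\Big)f\,d\tau=r\sum\frac{2x_n}{\omega_n}\Big(\frac{\sin\omega_nr}{\omega_nr}\Big)^2.\tag{14}$$
The term $n=0$ gives the stated bound.

2) We have $\int\epsilon^2\le\pi(\pi^2/8-1)<0.74$. For $x_n=\mathbf 1_{n<N}$,
$$\epsilon\sin\tau=\frac{\sin2N\tau}{2N+1}-\sum_{n>N}\frac{2\sin2n\tau}{4n^2-1}.$$
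Its squared norm on $(0,a)$ is largest for $N=1$, where it equals $\frac\pi4\big(\frac{\pi^2-8}4-\frac13\big)<0.106$. Convexity gives the general case.

3) First, $U\le\frac78\zeta(3)-1<0.052$. Next, $\tilde\Sigma_n\le(Z-1)\omega_n$ and $\cos\tau-\cos\omega_n\tau\le2n(n+1)\sin^2\tau$. With $b=B/Z$, equation (4) therefore yields
$$u_n\le2n(n+1)\,b.\tag{15}$$
Choose $N\ge1$ with $2bN(N-1)\le1\le2bN(N+1)$. Use (15) for $n<N$ and $u_n\le1$ for $n\ge N$. Then
$$U\le\frac{b^2(N^2-1)}4+\frac1{16N^2}\le\frac b4.$$
The last inequality is equivalent to $(2bN^2-1)^2\le4b^2N^2$, which holds by the choice of $N$.

4) We use $L_T\le r+r\ell_N$ and $(\sin t/t)^2\ge1-t^2/3$. On $[1/3,1]$, part 1 gives
$$P/r\ge3-\tfrac43r^2-\log(2/r).$$
The right side is concave and exceeds $0.95$ at both endpoints.

On $[1,a]$, we have $L_T\le L_T(a)<1.84$, since $L_T(a)$ is twice Catalan's constant. The function $2F-1.84-0.95\,r$ is concave. It is positive at both endpoints, because $F(1)\ge2\sin^21$ and $F(a)=2\sum(-1)^nx_n/\omega_n^2\ge16/9$.

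Finally, let $r\le1/3$. Keep $N$ terms in (14), and use (15) together with $\sum_{n<N}2/\omega_n\ge\log(4N)+\gamma$. This gives
$$F/r\ge\log(4N)+\gamma-b(N^2-1)-\tfrac23r^2N^2.$$
Take $N=\lceil(5r)^{-1/2}\rceil$, so that $t=N^2r\in[1/5,4/5]$. Then
$$\frac Pr-\frac12\ge\log t-\frac49t+1.73-2b(N^2-1)\ge-2b(N^2-1).$$
If $r\ge1/5$, then $N=1$. Otherwise $N^2-1\le3(N-1)^2\le3/(5r)$. ∎

**Lemma 5.** *On $(0,a]$, we have $\ell\ge\ell_N$ and $\ell=\ell_T+\xi+\delta$ with $\delta(r)\ge r^2/12$. Moreover, $\delta(r)\le r/12$ for $r\le1/5$, and $r\ell(r)\ge0.59$ on $[1/3,a]$.*

*Proof.* The transform of $\mu_D$ is $K_0(Dr)$. Since $D=e^{-\gamma}$, with $H_j$ the harmonic numbers,
$$K_0(Dr)-\ell_N=\int(1-\cos\omega r)\Big(\frac1\omega-\mu_D\Big)d\omega=\sum_{j\ge1}\frac{(Dr/2)^{2j}}{(j!)^2}(\ell_N+H_j).\tag{16}$$
Hence
$$\ell=\ell_N+\xi+\int(1-\cos\omega r)\Big(\frac1\omega-\mu\Big)d\omega.$$
The last integral lies between $0$ and the quantity (16). Also,
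$$\ell_N-\ell_T=\log\frac{\tan(r/2)}{r/2}\ge\frac{r^2}{12}.$$
This proves the first assertions. For $r\le1/5$, the same formulas give
$$\delta\le r^2\big(0.09+0.08(1+\ell_N)\big)\le r/12.$$

Finally, $0\le\mu-\mu_D\le D^2/(2\omega^3)$, and $\cos\omega r\ge0$ for $\omega\le\pi/(2r)$. Using the first term of the series in (16), for $r\le a$,
$$\ell\ge K_0(Dr)-\frac{D^2r^2}{\pi^2}\ge\ell_N+D^2r^2\Big(\frac{1+\ell_N}4-\frac1{\pi^2}\Big)\ge\ell_N+\frac{r^2}{16}.$$
The function $r\ell_N+r^3/16$ is concave on $[1/3,a]$ and exceeds $0.59$ at both endpoints. ∎

## Appendix C. Proof of Proposition 1

Write $\lambda=gk$ with $k(\nu)=(1+\nu^2)^{-1}$, so that $|k'|\le k$ and $|k''|\le2k$. The function $\Sigma/\omega$ and its first two derivatives are uniformly $O(g)$. Let $\Delta_0=\Delta(0^+)\le\pi g/2$ and $X=\Delta/\Delta_0$. By (1), $|X'|+|X''|\le CX$, where $C$ denotes constants independent of small $g$.

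Starting from $s\le\min(1,\pi g/(2\omega))$ and applying (1) twice shows that $A=\sup X/k$ is finite. Split the integral defining $\Phi$ at $\omega'=\sqrt g$. Below this point, $K^+(\omega,\omega')\le e^{2\sqrt g}k(\omega)K^+(0,\omega')$. Above it, $s\le\Delta_0Ak/\sqrt g$. Since $k*k\le Ck$,
$$1\le A\le(1+g)e^{2\sqrt g}+C\sqrt g\,A.$$
Thus $A\to1$, and so $\Delta_\star/\Delta_0\to1$.

Fix $0<t<e^\gamma/\pi$. Set $T=t\Delta_0$, $d_n=\Delta(\omega_n)/\omega_n$, and let $\sigma_T$ be the measure with mass $2\pi T$ at each $\omega_n$. By (1),
$$Q_T(d)=\int\frac{\Delta(\omega)}\omega R(\omega)\,\sigma_T(d\omega),$$
$$R(\omega)=\int\Big[K^+(\omega,\omega')\frac{\Delta(\omega')}{\omega'}-K^-(\omega,\omega')\frac{\Delta(\omega)}\omega\Big]\big(c(\omega')\,d\omega'-\sigma_T(d\omega')\big).$$
The bracket equals $g\Delta_0\big(k(\omega)\mathbf 1_{\omega'<1}/\omega'+p_\omega(\omega')\big)$. By the bounds on $X$, the function $p_\omega$ has supremum and total variation at most $C$. Its integral against $c\,d\omega'-\sigma_T$ is therefore $O\big(T+\int(1-c)\big)=O(\Delta_0)$. For the singular part,
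$$\int_0^1\mu=\log\frac2{\Delta_0}+o(1),\qquad\int_0^1\frac{\sigma_T(d\omega')}{\omega'}=\log\frac{2e^\gamma}{\pi T}+o(1).$$
Hence, uniformly in $\omega$,
$$R(\omega)=g\Delta_0\big[k(\omega)\log(\pi e^{-\gamma}t)+o(1)\big].$$

Both $\int X\,\sigma_T/\omega$ and $\int kX\,\sigma_T/\omega$ are of order $\log(1/T)$, and $\log(\pi e^{-\gamma}t)<0$. So $Q_T(d)<0$ for small $g$, and $T_c>t\Delta_0$ by Lemma 2. Letting $t\uparrow e^\gamma/\pi$ gives $\limsup2\Delta_\star/T_c\le2\pi e^{-\gamma}$. Theorem 1 supplies the reverse inequality. ∎
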